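# Matrix Product Operator Encodings of the Dyson Series with Optimal Bond Dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a matrix product operator (MPO) for the time-evolution operator of a spin chain with finite-range interactions and arbitrary time dependence. For $n$ sites, time $t$ and operator-norm error $\varepsilon$, its bond dimension is $\exp\mathcal O\big(t+\sqrt{\log(n/\varepsilon)}\big)$. A matching lower bound shows that only the constant in the exponent can be improved. The best earlier bound for arbitrary driving had accuracy exponent $2/3$ instead of $1/2$, and for static Hamiltonians we remove the logarithmic factors from the best known bound. The MPO is explicit and size-extensive, and its bond dimension depends neither on the driving frequency nor on the strength of on-site fields. For smooth driving, with long-range interactions allowed, we also find the minimal bond dimension of an $N$th-order Dyson MPO in closed form.

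## I. Introduction

The evolution of a driven quantum spin chain is governed by

$$\partial_tU(t)=-iH(t)U(t),\qquad U(0)=\mathbb 1,$$

whose solution is the Dyson series [1]

$$U(t)=\sum_{k\ge0}(-i)^k\int_{0<s_1<\dots<s_k<t}ds\;H(s_k)\cdots H(s_1).\tag{1}$$

Tensor network methods approximate this operator by an MPO, at a cost set by the bond dimension $\mathcal D$. The question of how small $\mathcal D$ can be has been approached in two ways.

The first approach fixes the order in a time step $\tau$. Size-extensive MPOs for static Hamiltonians were found at first order by Zaletel *et al.* [2] and at any order by Van Damme *et al.* [3]. Vanthilt *et al.* [4] extended them to time-dependent Hamiltonians. For a Hamiltonian of bond dimension $\chi$, their $N$th-order Dyson MPO has a bond dimension that grows at least as $\chi^N$ and also depends on the number of driving functions. They give no error bound that is uniform in the order, and no lower bound on $\mathcal D$.

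The second approach fixes the total time $t$ and the error $\varepsilon$. Write $\lambda=\ln(n/\varepsilon)$, and let $\tilde{\mathcal O}$ hide logarithmic factors. For static finite-range Hamiltonians, Osborne obtained $\log\mathcal D=\mathcal O(t+\lambda)$ [5]. Kuwahara, Alhambra and Anshu improved this to $\tilde{\mathcal O}(t+\sqrt{t\lambda})$ [6]. Mackay *et al.* [7] recently reached $\tilde{\mathcal O}(t+\sqrt\lambda)$, also for sufficiently regular drives. For arbitrary driving, Ref. [7] bounds the rank across a single cut by

$$\log\mathcal D=\tilde{\mathcal O}\Big(t+\sqrt{t\log(1/\varepsilon)}+\log^{2/3}(1/\varepsilon)\Big).\tag{2}$$

It shows that the exponent $2/3$ is attained by interactions with exponential tails. To our knowledge, Eq. (2) is also the best available bound for arbitrarily driven finite-range chains.

In this work we obtain three results.

**(i) Upper bound.** For every nearest-neighbour chain with local dimension $d$, couplings of norm at most one and arbitrary time dependence, and for every integer $\ell\ge1$, there is an explicit MPO $U_\ell$ with

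$$\|U(t)-U_\ell\|\le e^{\,n(2/3)^{\ell^2}}-1,\qquad \mathcal D\le(12d)^{6\lceil2t\rceil+9\ell}.\tag{3}$$

For $\varepsilon\le1$, the choice $\ell=\big\lceil\sqrt{\ln(2n/\varepsilon)/\ln(3/2)}\,\big\rceil$ gives error at most $\varepsilon$ with

$$\log\mathcal D=\mathcal O\big(t+\sqrt\lambda\big).\tag{4}$$

**(ii) Lower bound.** If $t\ge1$, $\varepsilon\le1/2$ and $n\ge t+\sqrt\lambda$, there is such a chain of qubits for which every MPO within $\varepsilon$ of $U(t)$ has

$$\mathcal D\ge\tfrac38\,2^{(t+\sqrt\lambda)/8}.\tag{5}$$

Thus Eq. (4) is optimal jointly in time, accuracy and system size.

**(iii) Fixed order.** For a smoothly driven Hamiltonian of bond dimension $\chi$, short- or long-ranged, there is an MPO with error $\mathcal O(\tau^{N+1})$ per step and bond dimension

$$\mathcal D_N(\chi)=\sum_{k=0}^N\binom{k+\lfloor(N-k)/2\rfloor}{k}\chi^k.\tag{6}$$

No construction that works for all Hamiltonians with a given $\chi$ can use less.

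Several ingredients of (i) are known. Letting different terms of an expansion use different cuts comes from proofs of the area law [8] and underlies Refs. [6,7]. Discarding rare configurations by inclusion–exclusion is standard in cluster expansions [9]. The new step is to cut through a *site*, on a time grid adapted to each term of the Dyson series. The cost of such a cut depends on only two bonds, so the failure weights of different cuts multiply.

Section II fixes the notation. Section III shows how to cut the chain at one site, and Sec. IV assembles the MPO and proves (i). Section V gives the construction for (iii). Section VI proves (ii), and Sec. VII concludes. Three supporting arguments are given in the appendices.

## II. Hamiltonians and matrix product operators

### A. Setting

An MPO is a product of operator-valued matrices, one per site, closed by boundary vectors. We call the matrix indices *levels* and read the entries as transitions of a finite-state machine [10]. The bond dimension is the largest number of levels on a bond.

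Except in Sec. V, we consider

$$H(s)=\sum_{j=1}^ng_j(s)+\sum_{j=1}^{n-1}h_j(s),\qquad\|h_j(s)\|\le1.$$

Here $h_j$ acts on bond $j$, which joins sites $j$ and $j+1$, and need only be measurable in $s$. The on-site terms $g_j$ are integrable and can be of any size. Bounded finite-range interactions take this form after grouping sites and rescaling time.

Passing to the interaction picture of the $g_j$ preserves the support and norm of each $h_j$. It multiplies $U$ by a product of single-site unitaries, which affects neither errors nor bond dimensions. We therefore set $g_j=0$.

### B. Weighted Dyson series

A *configuration* $\omega$ is a finite set of points $(j,s)$, each meaning that $h_j$ acts at time $s$. Let $\mathcal A(\omega)$ be the time-ordered product of the corresponding factors $-ih_j(s)$. Let $\int d\omega$ stand for $\sum_k\int_{0<s_1<\dots<s_k<t}ds$ on every bond. On each bond this measure is $e^t$ times the law of a Poisson process of rate one, as in Ref. [11].

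For a bounded weight $F$, define

$$U[F]=\int d\omega\,F(\omega)\,\mathcal A(\omega).$$

The integral converges absolutely, and Eq. (1) reads $U=U[1]$. We use two properties.

First, suppose $F$ is the indicator that certain bonds carry no points during certain intervals. Then $U[F]$ is the exact evolution with those bonds switched off during those intervals.

Second, suppose $F$ depends only on the points $\omega_{\mathcal B}$ on a set $\mathcal B$ of bonds. Then

$$\|U[F]\|\le\int d\omega_{\mathcal B}\,|F(\omega_{\mathcal B})|.\tag{7}$$

To see this, fix $\omega_{\mathcal B}$ and integrate over the other bonds. Between consecutive points of $\omega_{\mathcal B}$, this integral is the unitary evolution generated by those other bonds. The result is a product of operators of norm at most one.

## III. Cutting the Dyson series at one site

Fix a site $x$. We call the points on bond $x-1$ *left points* and those on bond $x$ *right points*, and write $\omega_x$ for both together. A time interval is *mixed* if it contains points of both kinds. During an unmixed interval, site $x$ interacts with at most one side of the chain.

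### A. Lowest order

For an interval $J$, let $\mathsf L_J$ indicate that $J$ has no right points, so that only the left bond is on. Likewise let $\mathsf R_J$ indicate that $J$ has no left points, and put $\mathsf E_J=\mathsf L_J\mathsf R_J$. The indicator that $J$ is unmixed is $\mathsf L_J+\mathsf R_J-\mathsf E_J$.

As an illustration, take three sites and $J=[0,t)$. Keeping only the unmixed configurations gives

$$U\approx U_{12}\otimes\mathbb 1+\mathbb 1\otimes U_{23}-\mathbb 1,$$

where $U_{12}$ and $U_{23}$ are two-site evolutions. By Eq. (7) the error is at most $(e^t-1)^2$, for any drive.

### B. Higher orders

To do better, we bisect every mixed interval until none is left, as in tree algorithms for collision resolution [12]. Divide $[0,t)$ into $M=\lceil2t\rceil$ equal *root* intervals. Call the roots, their halves, their quarters and so on *dyadic*.

Let $T(\omega_x)$ be the set of mixed dyadic intervals. It contains the parent of each of its non-root members. It is finite unless a left and a right point coincide, which has measure zero.

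For any finite parent-closed set $T$, its *leaves* are the dyadic intervals outside $T$ that are roots or halves of a member of $T$. There are $|T|+M$ leaves, and they partition $[0,t)$. All leaves of $T(\omega_x)$ are unmixed.

We call site $x$ *good* if few bisections are needed:

$$G_x=\mathbf 1\big[\,|T(\omega_x)|\le K\,\big],\qquad K=5M+\ell .$$

Appendix A shows that the other configurations have exponentially small weight,

$$\int d\omega_x\,(1-G_x)\le(2/3)^\ell.\tag{8}$$

We now express $G_x$ through switched evolutions. For a given $T$,

$$\mathbf 1[T(\omega_x)=T]=\prod_{\{J,J'\}}\Big[(\mathsf L_J-\mathsf E_J)(\mathsf R_{J'}-\mathsf E_{J'})+(\mathsf R_J-\mathsf E_J)(\mathsf L_{J'}-\mathsf E_{J'})\Big]\prod_{J''}\big(\mathsf L_{J''}+\mathsf R_{J''}-\mathsf E_{J''}\big).\tag{9}$$

The first product runs over pairs of leaves that are the two halves of one interval, and the second over all other leaves. The right-hand side says that every leaf is unmixed and that the union of each pair is mixed. Every member of $T$ contains such a pair and is then mixed too, which proves Eq. (9).

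Multiplying out Eq. (9) gives monomials with one symbol $\mathsf L$, $\mathsf R$ or $\mathsf E$ per leaf. We call a set $T$ with such an assignment a *schedule* $\pi$. Writing $\mathbf 1_\pi$ for the monomial and $c_\pi$ for its integer coefficient, we have

$$G_x=\sum_{\pi:\,|T|\le K}c_\pi\mathbf 1_\pi.\tag{10}$$

Under a schedule, the two bonds at $x$ are never on at the same time. The coefficients do not depend on the Hamiltonian.

## IV. The Dyson series as an MPO

### A. The approximation and its error

Add idle sites so that the chain has length $2\ell n_W+1$, with $n_W\le n$. Every $U[F]$ acts trivially on these sites, so they can be dropped at the end. Divide the even sites into $n_W$ *windows* $W$, each consisting of $\ell$ consecutive even sites. We keep a term of the Dyson series if every window contains a good site:

$$U_\ell=U\Big[\prod_W(1-B_W)\Big],\qquad B_W=\prod_{x\in W}(1-G_x).\tag{11}$$

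Different even sites have no bond in common. For any set $\mathcal S$ of windows, the integral in Eq. (7) therefore factorizes, and Eq. (8) gives

$$\Big\|U\Big[\prod_{W\in\mathcal S}B_W\Big]\Big\|\le(2/3)^{\ell^2|\mathcal S|}.$$

Expanding the product in Eq. (11) and summing over nonempty $\mathcal S$, we find

$$\|U-U_\ell\|\le\big[1+(2/3)^{\ell^2}\big]^{n_W}-1.$$

This implies the error bound in Eq. (3).

### B. Factorization into short segments

Inclusion–exclusion within each window, followed by Eq. (10), gives

$$U_\ell=\sum_C(-1)^{|C|-n_W}\sum_{(\pi_x)_{x\in C}}\Big(\prod_{x\in C}c_{\pi_x}\Big)\,U\Big[\prod_{x\in C}\mathbf 1_{\pi_x}\Big].\tag{12}$$

Here $C$ runs over the sets of even sites that meet every window. We call its elements *cut sites*.

Fix $C$ and the schedules. At each cut site, insert $\sum_a|a\rangle\langle a|$ at every endpoint of a leaf, including the times $0$ and $t$. This is the operator version of wire cutting [13]. A schedule with $p$ leaves then acquires a *label* $\gamma=(\pi;a_0,\dots,a_p)$.

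The insertions divide the world line of the cut site into one piece per leaf. In every term $\mathcal A(\omega)$, an $\mathsf L$ piece is connected only to the left and an $\mathsf R$ piece only to the right. An $\mathsf E$ piece equals $\delta_{a_{i-1}a_i}$. Hence each term factorizes at the cut sites. The measure and the schedule constraints factorize over bonds, so for $C=\{x_1<x_2<\cdots\}$,

$$U\Big[\prod_{x\in C}\mathbf 1_{\pi_x}\Big]=\sum_{\{a\}}Y^{0,x_1}_{\gamma_1}\otimes Z_{\gamma_1}\otimes Y^{x_1,x_2}_{\gamma_1\gamma_2}\otimes Z_{\gamma_2}\otimes\cdots.\tag{13}$$

The operator $Z_\gamma$ acts on the cut site. It equals $|a_p\rangle\langle a_0|$ times the Kronecker deltas of the $\mathsf E$ leaves.

The operator $Y^{x,y}_{\gamma\gamma'}$ acts on the sites strictly between $x$ and $y$. It is the evolution under $h_x+\dots+h_{y-1}$, with $h_x$ on only during the $\mathsf R$ leaves of $\gamma$ and $h_{y-1}$ on only during the $\mathsf L$ leaves of $\gamma'$. At the start of each such leaf, the end site is attached in the basis state given by the label. At the end of the leaf, it is projected onto the next basis state and removed. The first and last segments have only one such end.

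### C. The MPO tensors

Equations (12) and (13) are generated by a finite-state machine. A level is a triple $(x,\gamma,P)$. It records the most recent cut site $x$, its label $\gamma$, and the string $P$ of matrix units $|a\rangle\langle b|$ applied since $x$. At site $y$ there are two kinds of transition.

- **No cut.** Apply a matrix unit $e$ and move to $(x,\gamma,P\otimes e)$. This is forbidden if $y$ is the last site of a window that does not contain $x$.
- **Cut**, for even $y$. Choose a label $\gamma'$ with schedule $\pi'$, apply $\pm c_{\pi'}\,Y^{x,y}_{\gamma\gamma'}[P]\,Z_{\gamma'}$, and move to $(y,\gamma',\emptyset)$. Here $Y[P]$ is the coefficient of $P$ in $Y$. The sign is negative when $x$ and $y$ lie in the same window.

The left boundary vector is a fictitious cut at $x=0$. The right boundary vector holds the coefficients of the last segment. Summing over $P$ rebuilds each $Y$, and summing over the remaining choices gives Eq. (12).

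It remains to count levels. A set $T$ with $k$ members is determined by listing its members and leaves depth first and recording which is which. There are thus at most $2^{2k+M}$ such sets, and the number of labels is at most

$$\sum_{k=0}^K2^{2k+M}\,3^{k+M}\,d^{k+M+1}\le d\,(12d)^{K+M}=d\,(12d)^{6M+\ell}.\tag{14}$$

Since every window contains a cut, $P$ has length at most $4\ell-3$. Its length determines $x$, and there are at most $2d^{8\ell-6}$ strings. Multiplying by Eq. (14) gives $\mathcal D\le(12d)^{6M+9\ell}$. This completes the proof of (i).

> **Algorithm 1: Dyson MPO at prescribed accuracy**
>
> **Input:** $H(s)$, $t$, $\ell$. **Output:** the tensors of $U_\ell$.
>
> 1. Set $M=\lceil2t\rceil$ and $K=5M+\ell$.
> 2. Expand Eq. (9) for all $|T|\le K$ to obtain the schedules and the $c_\pi$.
> 3. Compute $Y^{x,y}_{\gamma\gamma'}$ for all labels and all even $x<y$ in the same or consecutive windows, as well as the end segments.
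> 4. Fill in the two kinds of transition.

Each $Y$ is built from at most $2(K+M)$ propagators on fewer than $4\ell$ sites. Given these small propagators, the algorithm takes $n\,e^{\mathcal O(t+\ell)}$ operations in exact arithmetic. They are the only information about the drive that is needed, and they play the role of the time-ordered integrals in Ref. [4].

For a translation-invariant Hamiltonian, the bulk tensors have period $2\ell$ and do not depend on $n$. They define a size-extensive MPO for the infinite chain, with an error of $(2/3)^{\ell^2}$ per site in the sense of Eq. (3).

### D. Consequences

To compare directly with Eq. (2), fix one bond and use a single window $W$ that has a site adjacent to it. The operator $U[1-B_W]$ is within $(2/3)^{\ell^2}$ of $U$, whatever the value of $n$.

Group the terms of its expansion by their leftmost cut site and its label. Each group is a product operator across that site. Moving the cut to the chosen bond multiplies the rank by at most $d^{4\ell}$. By Eq. (14), the operator Schmidt rank is at most $r_\ell=(12d)^{6M+9\ell}$. For finite-range chains, Eq. (2) therefore improves to

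$$\log\mathcal D=\mathcal O\big(t+\sqrt{\log(1/\varepsilon)}\big).$$

Now evolve a product state, and let $p_i$ be its squared Schmidt coefficients in decreasing order. Those with $i>r_\ell$ sum to at most $(2/3)^{2\ell^2}$. Hölder's inequality gives

$$\sum_ip_i^\alpha\le\sum_{\ell\ge0}r_{\ell+1}^{1-\alpha}\,(2/3)^{2\alpha\ell^2}.$$

The Rényi entropies with $0<\alpha\le1/2$ are thus $\mathcal O(t+1/\alpha)$. Under arbitrary driving, Ref. [7] obtained this law for free fermions, and $\tilde{\mathcal O}(1/\alpha^2)$ at fixed time for interacting systems.

Finally, unitarity entered only through Eq. (7). That bound also holds in the diamond norm if every $-ih_j$ is replaced by a two-site Lindblad generator of diamond norm at most one. Result (i) therefore extends to such driven open chains, with $d^2$ in place of $d$.

## V. Compression at fixed order

We now turn to the setting of Ref. [4], which includes long-range interactions. The Hamiltonian is a first-degree MPO [10],

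$$H(s)\sim\begin{pmatrix}\mathbb 1&L(s)&D(s)\\&A(s)&R(s)\\&&\mathbb 1\end{pmatrix},$$

with a middle level of dimension $\chi$. Its terms are $D$ and the strings $LA\cdots AR$. The driving functions are absorbed into the blocks, which we assume to be $N$ times continuously differentiable.

We seek one site tensor that gives $U(\tau)+\mathcal O(\tau^{N+1})$ on every finite chain. To this accuracy, the blocks can be replaced by their Taylor polynomials of degree $N-1$. We can then work with power series in $\sqrt\tau$.

### A. An exact MPO with continuous levels

In a term of Eq. (1), some number $k$ of Hamiltonian terms cross a given bond. They have rescaled times $u=s/\tau$ in the simplex $\Delta_k=\{0<u_1<\dots<u_k<1\}$, and $k$ middle-level indices. We take as virtual space the functions of these data,

$$\bigoplus_{k\ge0}L^2(\Delta_k)\otimes(\mathbb C^\chi)^{\otimes k}.$$

Between functions $\varphi$ on the left bond and $\psi$ on the right bond, define

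$$O(\varphi,\psi)=\sum_{V_1\cdots V_p}(-i)^{n_R+n_D}\,\tau^{(n_L+n_R)/2+n_D}\int_{\Delta_p}du\;\varphi(u_{A,R})\,\psi(u_{L,A})\,V_p(\tau u_p)\cdots V_1(\tau u_1).\tag{15}$$

The sum runs over all words in the letters $L,A,R,D$, including the empty word, and $n_V$ counts the letter $V$. The function $\varphi$ is evaluated at the times and row indices of the letters $A$ and $R$. The function $\psi$ is evaluated at the times and column indices of the letters $L$ and $A$. All these indices are summed.

Regard $O$ as a map from functions of the left variables to functions of the right variables. Compose these maps along the chain, starting and ending at $k=0$. The time of each Hamiltonian term is then integrated once, at its $R$ or $D$. Each term receives a factor $-i\tau$, and the operators on each site are time ordered. The result is exactly Eq. (1).

### B. Truncation to polynomials

Give a polynomial of degree $m$ on $\Delta_k$ the *weight* $k+2m$. Let $\mathcal P_w$ be the span of the polynomials of weight at most $w$, with arbitrary middle-level indices. Expand $O=\sum_r\tau^{r/2}O_r$. We claim that both $O_r$ and its transpose map $\mathcal P_w$ into $\mathcal P_{w+r}$.

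Consider a word whose Taylor factors have total degree $\nu$. It contributes to $O_r$ with

$$r=n_L+n_R+2n_D+2\nu .$$

It multiplies the input by a monomial of degree $\nu$. It then integrates $n_R+n_D$ ordered variables, between limits that are outgoing times, $0$ or $1$. The output is therefore a polynomial with

$$k'=k+n_L-n_R,\qquad m'\le m+\nu+n_R+n_D .$$

Hence $k'+2m'\le k+2m+r$. Exchanging $L$ and $R$ proves the claim for the transpose.

Apply the Gram–Schmidt procedure to the monomials in order of increasing weight. This gives real orthonormal polynomials $e_i\in\mathcal P_{w_i}$ that are orthogonal to $\mathcal P_{w_i-1}$. Only polynomials occur at each order, so we may use the $e_i$ as levels. The claim gives

$$O(e_i,e_j)=\mathcal O\big(\tau^{|w_i-w_j|/2}\big).$$

Every path through the MPO starts and ends at weight zero. A path that visits weight $w$ is therefore $\mathcal O(\tau^w)$. Deleting all levels with $w>N$, on all bonds at once, changes the operator by $\mathcal O(\tau^{N+1})$.

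The remaining matrix $O(e_i,e_j)$ is the desired tensor, and only its terms with $r\le2N+1$ need to be evaluated. There are $\binom{k+m}{k}$ monomials of degree at most $m$ in $k$ variables, so its dimension is given by Eq. (6). Appendix C proves that this is minimal.

For $N\le6$, Eq. (6) reproduces the bond dimensions tabulated in Ref. [4] for *static* Hamiltonians. Those values are therefore optimal, and smooth driving adds nothing to them. For example, the third-order Dyson MPO worked out in Ref. [4], with one driven coupling and one driven field, has bond dimension $1+3\chi+\chi^2+\chi^3$. Equation (6) gives $1+2\chi+\chi^2+\chi^3$ for any number of driven fields. In exchange, the error constant here depends on derivatives of the drive.

## VI. Lower bounds

We prove (ii) with two examples. In both, we apply the MPO to $|0\cdots0\rangle$. This gives a vector $\phi$ of Schmidt rank at most $\mathcal D$ on every bond, within $\varepsilon$ of the exact state $\Psi$. The distance from $\Psi$ to the line through $\phi$ is then at most $\varepsilon$, so

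$$|\langle\Psi|\phi\rangle|^2\ge(1-\varepsilon^2)\|\phi\|^2.\tag{16}$$

The Hamiltonian is set to zero once the state has been prepared.

### A. Dependence on time

Let $k=\lfloor t/4\rfloor\ge1$. The rotations $e^{i\pi XX/4}$ create $k$ maximally entangled neighbouring pairs in time $\pi/4$. An odd–even sorting network with $2k$ layers of swaps moves one partner of each pair to either side of a bond. Each layer takes time $\pi/2$, so the total time is $\pi k+\pi/4\le t$.

The resulting state has $2^k$ equal Schmidt coefficients. Equation (16) gives

$$\mathcal D\ge\tfrac34\,2^{\lfloor t/4\rfloor}.\tag{17}$$

### B. Dependence on accuracy and system size

A fast drive can steer a single bond through many operator directions, a mechanism identified in Ref. [7]. We give an exactly solvable nearest-neighbour version. Let

$$m=\lfloor\sqrt\lambda/4\rfloor\ge1,\qquad\theta=18^{-m},\qquad\eta=\theta^{2m-1}.$$

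On a block of $2m$ qubits, consider

$$Q=\sum_{P\in\{X,Z\}^{\otimes m}}P\otimes P=\prod_{j=1}^m\big(X_jX_{m+j}+Z_jZ_{m+j}\big).$$

The $2^m$ strings $P\otimes P$ commute. By Appendix B, each $e^{i\eta P\otimes P}$ can be generated exactly in time $3^{2m}\theta$. Hence $e^{i\eta Q}$ takes time at most $2^m9^m\theta=1$.

Let $|\Sigma\rangle=\sum_{a\in\{0,1\}^m}|a\rangle|a\rangle$. We have $Q|0\cdots0\rangle=|\Sigma\rangle$ and $Q|\Sigma\rangle=2^m|\Sigma\rangle$. The evolved block is therefore in the state

$$|\psi\rangle=|0\cdots0\rangle+\kappa|\Sigma\rangle,\qquad\kappa=2^{-m}\big(e^{i2^m\eta}-1\big).$$

Since $2^m\eta\le1$, we have $\eta/2\le|\kappa|\le\eta$. All $2^m$ Schmidt coefficients of $\psi$ across the middle of the block are thus at least $\eta/2$.

Run this protocol in parallel on $q=\lfloor n/2m\rfloor\ge n/4m$ consecutive blocks, starting at site 1. Suppose that $\mathcal D<2^m$. Let $\Pi$ project onto the support of $\phi$ on the first $m$ sites. Its rank is below $2^m$, so $\|\Pi\psi\|^2\le1-\eta^2/4$.

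Contracting the first block of $\phi=\Pi\phi$ with $\langle\psi|$ therefore multiplies the squared norm by at most $1-\eta^2/4$. The contraction does not increase the rank on any later bond, so we can repeat it block by block. Together with Eq. (16), this gives

$$1-\varepsilon^2\le(1-\eta^2/4)^q.$$

For $\varepsilon\le1/2$, it follows that $q\eta^2/4\le-\ln(1-\varepsilon^2)\le\varepsilon$. Then

$$e^\lambda=n/\varepsilon\le16m\,\eta^{-2}\le16m\cdot18^{4m^2}<e^{16m^2}\le e^\lambda,$$

a contradiction. We conclude that

$$\mathcal D\ge2^{\lfloor\sqrt\lambda/4\rfloor}.\tag{18}$$

Equations (17) and (18) are trivial when the exponents vanish. Choosing the example with the larger exponent proves Eq. (5).

## VII. Conclusion and Outlook

We have encoded the Dyson series of an arbitrarily driven finite-range chain as an MPO with $\log\mathcal D=\mathcal O\big(t+\sqrt{\log(n/\varepsilon)}\big)$, and shown that this scaling is optimal. In one dimension, the exponent $2/3$ of Ref. [7] thus requires interaction tails as well as fast driving. Our proof shows where tails matter: one long term crosses every candidate cut in a window, so the failure weights no longer multiply. At fixed order, we have found the minimal bond dimension for smooth drives, including long-range interactions.

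Several questions remain. The constants in Eq. (3) are large, and we have not tested either construction numerically. The tensor of Sec. V is the one suited to immediate use in existing codes. Our lower bound (5) uses driving, so static finite-range chains might allow a further saving. For driven chains with exponential tails, it remains to decide whether the mixed term in Eq. (2) is needed.

## Appendix A: The number of mixed intervals

Under the probability measure $e^{-2t}d\omega_x$, the left and right points are independent Poisson processes of rate one. An interval of length $s$ is mixed with probability $\rho(s)=(1-e^{-s})^2\le s^2$.

Let $\xi_r$ count the mixed intervals in the first $r$ generations of its dyadic tree, with $\xi_0=0$. Put $f_r(s)=\mathbb E\,(3/2)^{\xi_r}$. The counts $\xi_r'$ and $\xi_r''$ of the two halves are independent. If the interval is mixed, then $\xi_{r+1}=1+\xi_r'+\xi_r''$. Otherwise all three counts vanish. Therefore

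$$f_{r+1}(s)=\tfrac32f_r(s/2)^2-\tfrac12\big(1-\rho(s)\big).$$

We claim that $f_r(s)\le1+4s^2$ for $s\le1/2$. This holds for $r=0$, and by induction

$$f_{r+1}(s)\le\tfrac32(1+s^2)^2-\tfrac12(1-s^2)=1+\tfrac72s^2+\tfrac32s^4\le1+4s^2 .$$

The $M$ roots are independent and have length at most $1/2$. Monotone convergence gives $\mathbb E\,(3/2)^{|T|}\le2^M$. By Markov's inequality and $2t\le M$,

$$\int d\omega_x\,(1-G_x)\le e^{2t}\,2^M(2/3)^K\le\big[2e\,(2/3)^5\big]^M(2/3)^\ell .$$

Since $2e<(3/2)^5$, this proves Eq. (8).

## Appendix B: Weak rotations about Pauli strings

Let $0<\theta\le1/18$. Let $P$ be a Pauli string with a non-identity factor on each of $w\ge2$ consecutive sites, and let $|\eta|\le\theta^{w-1}$. We show that $e^{i\eta P}$ is a product of at most $3^{w-1}-1$ nearest-neighbour Pauli rotations with angles at most $\theta$. Each rotation takes time at most $\theta$. Exact pulse identities of this kind were developed by Clinton, Bausch and Cubitt [14].

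The case $w=2$ is immediate. For $w>2$, write the factor on site $w-1$ as a product of the other two Pauli matrices, up to a phase. This gives $P=iP_1P_2$, where $P_1$ is a signed string on the last two sites and $P_2$ is a string with full support on the first $w-1$ sites. The three strings anticommute pairwise.

Define small angles $\beta$ and $\zeta$ by

$$\sin\eta=\sin2\theta\,\sin\beta,\qquad\tan2\zeta=\cos2\theta\,\tan\beta .$$

Since $\sin2\theta\,\sin(|\eta|/\theta)\ge|\eta|$, we have $|\zeta|\le|\beta|\le|\eta|/\theta\le\theta^{w-2}$. Direct multiplication gives

$$e^{i\theta P_1}e^{i\beta P_2}e^{-i\theta P_1}=\cos\beta+i\sin\beta\,\big(\cos2\theta\,P_2+\sin2\theta\,P\big)=\cos\eta\;e^{2i\zeta P_2}+i\sin\eta\,P .$$

Multiplying on both sides by $e^{-i\zeta P_2}$ removes the exponential from the first term and leaves the second unchanged. Thus

$$e^{i\eta P}=e^{-i\zeta P_2}\,e^{i\theta P_1}\,e^{i\beta P_2}\,e^{-i\theta P_1}\,e^{-i\zeta P_2}.$$

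Applying the induction hypothesis to the three rotations about $P_2$ gives at most $3(3^{w-2}-1)+2=3^{w-1}-1$ factors.

## Appendix C: Minimality at fixed order

Fix $N$ and $\chi$. Let the local Hilbert space have as its basis the words of length at most $N$ in the letters $0,\dots,\chi$. Let $S_b$ prepend the letter $b$, giving zero on words of length $N$, and put $X_b=S_b+S_b^\dagger$. A product of at most $N$ of the $X_b$ sends the empty word to the corresponding word plus shorter ones. These products are therefore linearly independent.

Take two sites, with $D=X_0$, $A=0$ and $L_b=R_b=X_b$ for $1\le b\le\chi$. The interaction picture of $D$ does not change operator Schmidt ranks. In it, the evolution operator is

$$\sum_{k,\mathbf b,\mathbf p,\mathbf p'}(-i)^k\,\tau^{k+|\mathbf p|+|\mathbf p'|}\Big(\int_{\Delta_k}u^{\mathbf p+\mathbf p'}du\Big)\;\Xi_{\mathbf b,\mathbf p}\otimes\Xi_{\mathbf b,\mathbf p'},\qquad\Xi_{\mathbf b,\mathbf p}=\prod_{j=k}^{1}\frac{(i\,\mathrm{ad}_{X_0})^{p_j}X_{b_j}}{p_j!},$$

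where $\mathbf b$, $\mathbf p$ and $\mathbf p'$ are multi-indices of length $k$.

Each $\Xi_{\mathbf b,\mathbf p}$ is a combination of products of length $k+|\mathbf p|$. In lexicographic order with $X_0$ largest, its leading product is $X_0^{p_k}X_{b_k}\cdots X_0^{p_1}X_{b_1}$, which determines $\mathbf b$ and $\mathbf p$. The operators $\Xi_{\mathbf b,\mathbf p}$ with $k+|\mathbf p|\le N$ are thus linearly independent, and we can choose linear functionals dual to them.

On both sites, apply the functionals with $k+2|\mathbf p|\le N$. There are $\mathcal D_N(\chi)$ of them. The resulting square matrix is

$$\Lambda\Gamma\Lambda+\mathcal O(\tau^{N+1}),\qquad\Lambda=\operatorname{diag}\big(\tau^{k/2+|\mathbf p|}\big).$$

The matrix $\Gamma$ does not depend on $\tau$ and is block diagonal in $(k,\mathbf b)$. Each block is $(-i)^k$ times a Gram matrix of distinct monomials on $\Delta_k$, so $\Gamma$ is invertible. For $\tau\le1$, the smallest singular value of $\Lambda\Gamma\Lambda$ is therefore at least $c\tau^N$ for some $c>0$.

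Now take an MPO with error $\mathcal O(\tau^{N+1})$. The same functionals turn it into a matrix whose rank is at most its bond dimension. This matrix is within $\mathcal O(\tau^{N+1})$ of $\Lambda\Gamma\Lambda$, so it is invertible for small $\tau$. The bond dimension is therefore at least $\mathcal D_N(\chi)$, which completes the proof of (iii). The local dimension of this example grows with $N$, and particular models can admit smaller MPOs.

## References

[1] F. J. Dyson, Phys. Rev. **75**, 486 (1949).

[2] M. P. Zaletel, R. S. K. Mong, C. Karrasch, J. E. Moore, and F. Pollmann, Phys. Rev. B **91**, 165112 (2015).

[3] M. Van Damme, J. Haegeman, I. McCulloch, and L. Vanderstraeten, *Efficient higher-order matrix product operators for time evolution*, arXiv:2302.14181.

[4] V. Vanthilt, M. Van Damme, J. Haegeman, I. P. McCulloch, and L. Vanderstraeten, *Matrix product operator encodings of the Magnus expansion and Dyson series*, arXiv:2605.21597.

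[5] T. J. Osborne, Phys. Rev. Lett. **97**, 157202 (2006).

[6] T. Kuwahara, Á. M. Alhambra, and A. Anshu, Phys. Rev. X **11**, 011047 (2021).

[7] H. Mackay, D. Kim, T. V. Vu, and T. Kuwahara, *Optimal low-rank compression of quantum dynamics*, arXiv:2609.27497.

[8] I. Arad, Z. Landau, and U. Vazirani, Phys. Rev. B **85**, 195145 (2012); I. Arad, A. Kitaev, Z. Landau, and U. Vazirani, arXiv:1301.1162.

[9] M. B. Hastings, Phys. Rev. B **73**, 085115 (2006); A. Molnár, N. Schuch, F. Verstraete, and J. I. Cirac, Phys. Rev. B **91**, 045138 (2015).

[10] G. M. Crosswhite and D. Bacon, Phys. Rev. A **78**, 012356 (2008); D. E. Parker, X. Cao, and M. P. Zaletel, Phys. Rev. B **102**, 035147 (2020).

[11] M. Aizenman and B. Nachtergaele, Commun. Math. Phys. **164**, 17 (1994).

[12] J. I. Capetanakis, IEEE Trans. Inf. Theory **25**, 505 (1979).

[13] T. Peng, A. W. Harrow, M. Ozols, and X. Wu, Phys. Rev. Lett. **125**, 150504 (2020).

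[14] L. Clinton, J. Bausch, and T. Cubitt, Nat. Commun. **12**, 4989 (2021).
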